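# THE EXTENSION PROPERTY AND MASAS OF ARBITRARY C\*-TENSOR PRODUCTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_1$ and $C_2$ be maximal abelian self-adjoint subalgebras (masas) of semifinite von Neumann algebras $M_1$ and $M_2$ with separable preduals. We prove that $C_1\otimes C_2$ is maximal abelian in every C\*-tensor product $M_1\otimes_\beta M_2$ if and only if one of the two masas has the extension property of Kadison and Singer. The sufficiency of this condition is a theorem of Wassermann. We also prove his theorem, for arbitrary C\*-algebras, under a strictly weaker averaging hypothesis. This hypothesis holds for a large class of masas of type III algebras and for a masa of a non-separable II$_1$ factor. It follows that neither semifiniteness nor separability can be omitted from the first result.

**1. Introduction.** Let $C_1$ and $C_2$ be masas of C\*-algebras $A_1$ and $A_2$. All C\*-norms on $A_1\odot A_2$ agree on $C_1\odot C_2$, so every completion $A_1\otimes_\beta A_2$ contains the same abelian algebra $C_1\otimes C_2$. The question of its maximality goes back to [**15**]. Wassermann [**16**] proved that it is maximal abelian for every $\beta$ when $C_1$ has the extension property and $C_2$ contains an approximate identity for $A_2$. He also constructed counterexamples to the unrestricted statement, using extensions of $C^*_r(\mathbb F_2)$ by the compact operators.

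Much has since been learnt about the extension property. Marcus, Spielman and Srivastava [**9**] established it for the atomic masa of $B(\ell^2)$, and Popa [**11**] for ultrapowers of singular masas of II$_1$ factors. Popa and Vaes [**12**] showed that, in a von Neumann algebra with separable predual, it holds only in type I. For most masas of von Neumann algebras, therefore, the theorem of [**16**] gives no information, and one would like to know whether its hypothesis is necessary.

There are two parts to the answer. In Section 2 we replace the extension property by a weaker condition, which we call the C\*-averaging property, and obtain the same conclusion together with a distance estimate. Every masa of a countably decomposable von Neumann algebra acquires this property on being tensored with the diagonal masa of a Powers factor. A masa of a non-separable II$_1$ factor can also have it without having the extension property. In Section 3 we prove the main result, Theorem 8: for semifinite algebras with separable predual, the converse of Wassermann's theorem is true. Thus no pair of masas of separable II$_1$ factors has a tensor product which is maximal abelian for all norms. On $B(\ell^2)\odot B(\ell^2)$ there is a single norm for which $C_1\otimes C_2$ is maximal abelian exactly when one of the masas is atomic. The questions about the maximal norm alone in [**16**, §4] are not our subject here.

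**2. Masas with the C\*-averaging property.** A masa $C$ of $A$ has the *extension property* if each character of $C$ has only one pure state extension to $A$ and no pure state of $A$ vanishes on $C$. We use two known descriptions of this property.

(A) For unital $A$, it holds if and only if the norm closed convex hull of $\{u^*au:u\in\mathcal U(C)\}$ meets $C$ for each $a\in A$ ([**2**]; see also [**1**]).

(B) For a von Neumann algebra with separable predual, it holds if and only if the algebra is of type I and there is a normal conditional expectation onto $C$. This is proved in [**12**, §3], using [**9**], in the equivalent language of paving.

Put $\tilde A=A$ if $A$ is unital, let $\tilde A$ be the unitization otherwise, and put $\tilde C=C+\mathbb C1$. We say that $C$ has the *C\*-averaging property* if, for every finite set $F\subset A$ and $\varepsilon>0$, there are unitaries $u_1,\dots,u_m\in\tilde C$ and elements $t_1,\dots,t_m\in\tilde A$ with $\sum t_j^*t_j\le1$ such that
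$$\operatorname{dist}\Big(a-\sum_j t_j^*(a-u_j^*au_j)t_j,\ C\Big)<\varepsilon\qquad(a\in F).$$
The extension property implies this with scalar $t_j$. Indeed, it passes to $\tilde C\subset\tilde A$ [**16**, proof of Theorem 2], and (A) can be applied to the elements of $F$ in succession, since averaging is contractive and fixes $C$. That (A) leads to a proof of Wassermann's theorem is remarked in [**16**, §2, Note 1]. The point here is that the coefficients need not be scalars.

We write $(C\otimes1)^c$ for the set of elements of $A\otimes_\beta B$ commuting with the multipliers $c\otimes1$, $c\in C$.

**Theorem 1.** *Let $C$ be a masa of $A$ with the C\*-averaging property. For every C\*-algebra $B$, every C\*-norm $\beta$ on $A\odot B$ and every $x\in A\otimes_\beta B$,*
$$\operatorname{dist}(x,C\otimes B)\le\sup_{u\in\mathcal U(\tilde C)}\|[x,u\otimes1]\|_\beta .$$
*In particular $(C\otimes1)^c=C\otimes B$.*

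*Proof.* Both sides are continuous in $x$, so let $x=\sum a_i\otimes b_i$ be a finite sum. Choose $u_j,t_j$ for the set $\{a_i\}$ and $\varepsilon$, and put
$$y=\sum_j(t_j\otimes1)^*\big(x-(u_j\otimes1)^*x(u_j\otimes1)\big)(t_j\otimes1).$$
Writing $y$ as the product of a row, a diagonal matrix and a column gives $\|y\|_\beta\le\max_j\|[x,u_j\otimes1]\|_\beta$. Also $x-y$ is within $\varepsilon\sum\|b_i\|$ of $C\odot B$. Let $\varepsilon\to0$. $\square$

**Corollary 2.** *If the masa $C_1$ of $A_1$ has the C\*-averaging property and the masa $C_2$ of $A_2$ contains an approximate identity for $A_2$, then $C_1\otimes C_2$ is a masa of every $A_1\otimes_\beta A_2$.*

*Proof.* Let $x$ commute with $C_1\otimes C_2$. For $c\in C_1$, the multiplier $c\otimes1$ is a strict limit of elements of $C_1\otimes C_2$. Hence $x\in(C_1\otimes1)^c=C_0(X,A_2)$, where $X$ is the spectrum of $C_1$. Each value of $x$ commutes with $C_2$, so $x\in C_0(X,C_2)$. $\square$

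**2.1.** Let $R=\bigotimes_{k\ge1}(M_2,\rho)$ be a Powers factor, where $\rho$ is a faithful non-tracial state with diagonal density. Let $D$ be the masa generated by the diagonal matrices. The last step of the next proof adapts Arveson's proof of Voiculescu's theorem [**3**]. The role of the compact operators is played by an ideal obtained as in the non-commutative Egorov theorem [**14**].

**Theorem 3.** *Let $C_0$ be any masa of a countably decomposable von Neumann algebra $M_0$. Then the masa $C=C_0\bar\otimes D$ of $M=M_0\bar\otimes R$ has the C\*-averaging property.*

Since $M$ is of type III, (B) shows that $C$ does not have the extension property when $M_0$ has separable predual. The case $M_0=\mathbb C$ is included.

*Proof.* Let $\varphi$ be the product of a faithful normal state of $M_0$ with the product state of $R$. The norm $\|y\|_\varphi=\varphi(y^*y)^{1/2}$ defines the strong topology on bounded sets. Let $\sigma_N:R\to1\otimes R$ be the shift by $N$ places, so that $M=M^{(N)}\bar\otimes\sigma_N(R)$, where $M^{(N)}=M_0\otimes M_2^{\otimes N}$.

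We first recall why
$$[a,\sigma_N(v)]\to0\ \text{ strongly}\qquad(a\in M,\ v\in R).\tag{1}$$
Let $\xi$ be the cyclic and separating vector of the product state of $R$. Given $\delta>0$, choose $v'\in R'$ with $\|(v-v')\xi\|<\delta$. Then $\|y\sigma_N(v)\|_\varphi\le\|v'\|\|y\|_\varphi+\delta\|y\|$ for all $y\in M$ and all $N$. Apply this to $y=a-a'$, where $a'\in\bigcup_NM^{(N)}$, $\|a'\|\le\|a\|$ and $\|a-a'\|_\varphi$ is small. Since $a'$ commutes with $\sigma_N(v)$ for large $N$, (1) follows.

Fix $a_1,\dots,a_d\in M$. By the Markov–Kakutani theorem, the $\sigma$-weakly closed convex hull of the tuples $(u^*a_iu)_i$, $u\in\mathcal U(C)$, contains a tuple $(c_i)$ of elements of $C$. Put $b_i=a_i-c_i$.

**Step 1.** *Given $\delta,\eta>0$, there are a projection $f\in C$ with $\varphi(f)<\eta$, a unitary $w\in C$ and an isometry $t=ft\in M$ such that*
$$\|t^*(a_i-w^*a_iw)t-b_i\|_\varphi<\delta\qquad(1\le i\le d).\tag{2}$$

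The convex hull above has the same strong and $\sigma$-weak closures. So there is a convex combination with $\|\sum_{j=1}^m\mu_ju_j^*a_iu_j-c_i\|_\varphi<\delta$ for all $i$. Choose non-zero orthogonal projections $p_1,\dots,p_m\in D$ with $\varphi(1\otimes\sum p_j)<\eta$. As $R$ is a type III factor, there are isometries $v_j\in R$ with $v_jv_j^*=p_j$. Put
$$f=\sum\sigma_N(p_j),\qquad w=1-f+\sum u_j\sigma_N(p_j),\qquad t=\sum\mu_j^{1/2}\sigma_N(v_j).$$
By (1), $\sigma_N(v_j)^*y\sigma_N(v_k)\to\delta_{jk}y$ strongly for each $y\in M$. Hence $t^*a_it\to a_i$ and $t^*w^*a_iwt\to\sum\mu_ju_j^*a_iu_j$ strongly, and (2) holds for large $N$.

**Step 2.** Choose $f_n,w_n,t_n$ inductively by Step 1, with $\delta=1/n$. There is $\eta_n>0$ such that the $n$th set of inequalities (2) remains true when $t_n$ is replaced by $ft_n$, for any projection $f\le f_n$ with $\varphi(f_n-f)<\eta_n$. We require $\varphi(f_m)<2^{-m}\min_{n<m}\eta_n$.

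Now replace $f_n$ by $f_n\prod_{m>n}(1-f_m)$, and multiply $t_n$ on the left by this projection. The $f_n$ are then orthogonal, and $t_n=f_nt_n$ is a contraction. Put
$$u=1-\sum f_n+\sum f_nw_n\in\mathcal U(C),\qquad y_i=a_i-u^*a_iu.$$
Since $ut_n=w_nt_n$, the elements $r_{ni}=t_n^*y_it_n-b_i$ tend strongly to $0$. So does the bounded positive sequence $d_n=f_n+\sum_ir_{ni}^*r_{ni}$.

**Step 3.** Let $A_0$ be the unital C\*-algebra generated by all the $b_i$, $y_i$ and $t_n$, and let $(z_j)$ be a dense sequence in its unit ball. The elements $x_n=\sum_j2^{-j}z_j^*d_nz_j$ satisfy $\varphi(x_n)\to0$. Passing to a subsequence, we may assume that $\sum n\varphi(x_n)<\infty$.

Put $W_N=1+\sum_{n\le N}nx_n$, and let $s$ be the strong limit of the decreasing sequence $W_N^{-1}$. If $r$ is the kernel projection of $s$, the Cauchy–Schwarz inequality gives
$$\varphi(r)^2\le\varphi(rW_N^{-1}r)\,\varphi(W_N)\to0,$$
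so $r=0$. Moreover $s\le(1+nx_n)^{-1}$, so that $\|x_n^{1/2}s^{1/2}\|^2\le1/n$. Consequently $\|d_n^{1/2}zs\|\to0$ for all $z\in A_0$.

The ideal $I$ generated by $s$ in $C^*(A_0,s)$ is the closed span of $A_0\,s\,C^*(A_0,s)$. Thus
$$\|f_nh\|\to0,\qquad\|r_{ni}h\|\to0\qquad(h\in I).\tag{3}$$

Let $\varepsilon>0$. Taking square roots of successive differences in a quasicentral approximate identity of $I$, as in [**3**], we obtain positive $h_k\in I$ with $\sum_k\|[b_i,h_k]\|<\varepsilon$ for all $i$. Since $s$ has dense range, $\sum h_k^2=1$ strongly. It follows that $\|b_i-\sum_kh_kb_ih_k\|<\varepsilon$.

By (3) we can choose $n_1<n_2<\cdots$ so that, for all $i$ and all $l<k$,
$$\|r_{n_ki}h_k\|<2^{-k}\varepsilon,\qquad\|f_{n_k}y_it_{n_l}h_l\|<4^{-k}\varepsilon,\qquad\|f_{n_k}y_i^*t_{n_l}h_l\|<4^{-k}\varepsilon .$$
The terms of $t=\sum_kt_{n_k}h_k$ have orthogonal ranges, so the series converges strongly and $t^*t\le1$. In the expansion
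$$t^*y_it=\sum_{k,l}h_kt_{n_k}^*y_it_{n_l}h_l,$$
the norms of the terms with $k\ne l$ have sum less than $\varepsilon$. The remaining sum is within $\varepsilon$ of $\sum h_kb_ih_k$. Hence $\|a_i-t^*(a_i-u^*a_iu)t-c_i\|<3\varepsilon$ for all $i$. $\square$

**2.2.** The second example is finite but not separable. We identify group elements with the corresponding unitaries of the group von Neumann algebra.

**Proposition 4.** *There is a II$_1$ factor with a masa which has the C\*-averaging property but not the extension property.*

*Proof.* For $\alpha\le\omega_1$, let $G_\alpha$ be the free abelian group on generators $u_\gamma$, $\gamma<\alpha$. Let $W_\alpha=(\bigoplus_{G_\alpha}\mathbb Z_2)\rtimes G_\alpha$ be the wreath product. Define an increasing chain of groups $\Gamma_\alpha\supset W_\alpha$ by $\Gamma_0=W_0$ and
$$\Lambda_\alpha=\Gamma_\alpha*_{W_\alpha}W_{\alpha+1},\qquad\Gamma_{\alpha+1}=\Lambda_\alpha*_{\Gamma_\alpha}(\Gamma_\alpha\times\mathbb Z),$$
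taking unions at limit ordinals. Let $v_\alpha$ generate the new copy of $\mathbb Z$. Put $G=G_{\omega_1}$, $M=L(\Gamma_{\omega_1})$ and $C=L(G)$, and let $E:M\to C$ be the trace-preserving expectation.

Fourier supports are countable, so any finite subset of $M$ lies in some $L(\Gamma_\alpha)$ with $\alpha<\omega_1$. Write $u=u_\alpha$ and $v=v_\alpha$. For $g\in\Gamma_\alpha\setminus G_\alpha$ we have $u^{-1}gu\in\Lambda_\alpha\setminus\Gamma_\alpha$. Indeed, if $g\notin W_\alpha$, this is a reduced word of length three. If $g\in W_\alpha$, conjugation moves the non-empty support of its $\bigoplus\mathbb Z_2$ component outside $G_\alpha$. Thus for $a\in L(\Gamma_\alpha)$ the element $y=u^*au-E(a)$ is supported in $\Lambda_\alpha\setminus\Gamma_\alpha$.

In particular, if $a$ commutes with $u$ then $y=0$, so $C$ is a masa. Let $h$ generate $W_0=\mathbb Z_2$. Since $hgh\notin G$ for $1\ne g\in G$, only the scalars in $C$ commute with $h$. So $M$ is a II$_1$ factor.

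We now use Powers's averaging argument [**13**]. Let $P$ be the projection of $\ell^2(\Gamma_{\alpha+1})$ onto the span of the reduced words beginning with a letter from $\Lambda_\alpha\setminus\Gamma_\alpha$. Then $(1-P)y(1-P)=0$, and the projections $v^{-j}Pv^j$ are orthogonal. Writing $y=Py+(1-P)yP$ gives
$$\Big\|\frac1m\sum_{j=1}^mv^{-j}yv^j\Big\|\le\frac{2\|y\|}{\sqrt m}.$$
Since $v$ commutes with $L(\Gamma_\alpha)$, the C\*-averaging property follows on taking $u_j=u$ and $t_j=m^{-1/2}v^j$.

For finite $K\subset G$, let $p_K=\prod_{g\in K}\frac12(1+g^{-1}hg)$ and $\xi_K=p_K/\|p_K\|_2$. Then $\|c\xi_K\|_2=\|c\|_2$ for $c\in C$, and $hg\xi_K=g\xi_K$ for $g\in K$. Truncating the Fourier series of $w\in\mathcal U(C)$ to $K$, we see that $\|(h-1)w\xi_K\|_2\to0$ as $K$ increases. So every convex combination of the elements $w^*hw$ has norm $1$. It is also annihilated by $E$, so its distance from $C$ is at least $\frac12$. By (A), the extension property fails. $\square$

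**3. The converse for semifinite algebras.** Let $\mathbb F=\mathbb F_2$, let $S$ consist of the two generators and their inverses, and let $\lambda$ be the left regular representation. We construct non-minimal norms from two sequences of matrix representations with the same limit distribution. This device is due to Junge and Pisier [**6**], and the form used here is close to that of Ozawa and Pisier [**10**, §2]. Our task is to arrange that an element killed by the minimal norm commutes exactly with the given masas.

**3.1.** We need two lemmas. The first concerns only the free group.

**Lemma 5.** *There are unitary representations $\pi_n:\mathbb F\to M_{k_n}$ such that*

(a) *$\|\pi_n(z)\|\to\|\lambda(z)\|$ for all $z\in\mathbb C\mathbb F$;*

(b) *$\|\sum_{g\in S}\pi_m(g)\otimes\pi_n(g)\|\le7/2$ whenever $m\ne n$;*

(c) *for all $Q\in\mathbb C\mathbb F\odot\mathbb C\mathbb F$,*
$$\limsup_n\ \sup_{m\ne n}\big(\|(\pi_m\otimes\bar\pi_n)(Q)\|-\|(\pi_m\otimes\lambda)(Q)\|\big)\le0 .$$
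*These properties pass to subsequences.*

*Proof.* Haagerup and Thorbjørnsen [**5**, Theorem B] constructed a sequence satisfying (a). Its complex conjugate also satisfies (a). As in [**5**, §9], the convergence in (a) extends to coefficients in any exact C\*-algebra. So if $\sigma$ is finite dimensional or $\sigma=\lambda$, both $\|(\sigma\otimes\pi_n)(Q)\|$ and $\|(\sigma\otimes\bar\pi_n)(Q)\|$ tend to $\|(\sigma\otimes\lambda)(Q)\|$. The same holds with the tensor factors interchanged. By Fell's absorption principle and Kesten's formula,
$$\Big\|\sum_{g\in S}\sigma(g)\otimes\lambda_g\Big\|=2\sqrt3<7/2.\tag{4}$$

Enumerate the $Q$ with coefficients in $\mathbb Q+i\mathbb Q$ as $Q_1,Q_2,\dots$. We can choose a subsequence inductively so that (b) holds and, for $m<n$ and $j\le n$,
$$\|(\pi_m\otimes\bar\pi_n)(Q_j)\|\le\|(\pi_m\otimes\lambda)(Q_j)\|+1/n,$$
$$\|(\pi_n\otimes\bar\pi_m)(Q_j)\|\le\|(\lambda\otimes\bar\pi_m)(Q_j)\|+1/n.$$
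The first inequality deals with the terms $m<n$ in (c). For $m>n\ge j$, the second gives
$$\|(\pi_m\otimes\bar\pi_n)(Q_j)\|\le\|(\lambda\otimes\bar\pi_n)(Q_j)\|+1/m.$$
As $n\to\infty$ with $m>n$, both this bound and $\|(\pi_m\otimes\lambda)(Q_j)\|$ tend to $\|(\lambda\otimes\lambda)(Q_j)\|$. This proves (c) for each $Q_j$, and the general case follows by approximating the coefficients. $\square$

The second lemma refines the way in which the extension property is shown to fail in [**8**], [**11**] and [**12**]. It uses the following theorem of Kadison [**7**, §3]: if $N$ is a countably decomposable von Neumann algebra, every masa of $M_k(N)$ contains $k$ orthogonal equivalent projections with sum $1$.

**Lemma 6.** *Let $M$ be a von Neumann algebra with separable predual and a faithful normal semifinite trace $\tau$. Let $C$ be a masa of $M$ without the extension property, and let $(k_n)$ be a sequence of positive integers. There are orthogonal projections $q_n\in M$ with $0<\tau(q_n)<\infty$, and a free ultrafilter $\omega$ on $\mathbb N$, such that*

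(a) *$q_nMq_n$ contains a unital copy of $M_{k_n}$;*

(b) *if $\tau_n(a)=\tau(q_naq_n)/\tau(q_n)$, then $\lim_\omega\tau_n$ restricts to a character of $C$.*

*Proof.* We may replace $C\subset M$ by $Ce\subset eMe$ for any non-zero projection $e\in C$ and prove (a) and (b) there. Take a maximal orthogonal family $(z_j)$ of non-zero projections of $C$ which are abelian in $M$. If $\sum z_j=1$, then $M$ is of type I and $a\mapsto\sum z_jaz_j$ is a normal expectation onto $C$, contrary to (B). Cutting down by $1-\sum z_j$, we may assume that $C$ contains no non-zero abelian projection.

If $C$ contains a non-zero projection of finite trace, cut down again. By Kadison's theorem the resulting finite algebra has no type I summand. So there are two cases:

(I) $M$ is of type II$_1$ and $\tau(1)<\infty$;

(II) every non-zero projection of $C$ has infinite trace.

Fix a non-zero projection $p\in M$ of finite trace, with $p=1$ in case (I). Put $\nu(c)=\tau(pc)$ for $c\in C$. For a projection $e\in C$ with $\nu(e)>0$, put $\nu_e(c)=\nu(ec)/\nu(e)$.

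The algebra $C$ is generated by a sequence of successively finer finite partitions of $1$. Let $(e_n)$ list the members of these partitions on which $\nu$ is non-zero, each infinitely often. For $c\in C$, martingale convergence shows that the sum of
$$\nu(e)\big(\nu_e(c^*c)-|\nu_e(c)|^2\big)$$
over the members $e$ of the $m$th partition tends to $0$ as $m\to\infty$. Hence, for finite $F\subset C$ and $\varepsilon>0$, the set
$$\Big\{n:\sum_{c\in F}\big(\nu_{e_n}(c^*c)-|\nu_{e_n}(c)|^2\big)<\varepsilon\Big\}$$
is infinite. These sets form a filter base, so some free ultrafilter $\omega$ contains them all. Then $\lim_\omega\nu_{e_n}$ is a character. It remains to find orthogonal $q_n$ satisfying (a) and $\|\tau_n|_C-\nu_{e_n}\|\to0$.

*Case* (I). For any $N$, Kadison's theorem gives $N\times N$ matrix units $v_{ij}$ with $v_{ii}\in C$ and $\sum v_{ii}=e_n$. The projection $r_n=N^{-1}\sum_{i,j}v_{ij}$ satisfies $\tau(r_nc)=\nu(e_nc)/N$ for $c\in C$. Choose the successive values of $N$ so that $\sum_{m>n}\tau(r_m)\le\tau(r_n)/2n$, and put
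$$q_n=r_n\wedge\Big(1-\bigvee_{m>n}r_m\Big).$$
These projections are orthogonal, and $\tau(r_n-q_n)\le\tau(r_n)/2n$. This gives the required convergence, and (a) holds because $q_nMq_n$ is of type II$_1$.

*Case* (II). Here $M$ is properly infinite, since a finite summand would contain a non-zero central projection of finite trace. We claim that for projections $r,s$ of finite trace and $\delta>0$ there is a projection $s'\le1-r$ with
$$s'\sim s,\qquad|\tau(s'c)-\tau(sc)|\le\delta\|c\|\quad(c\in C).\tag{5}$$

Consider the element of least norm in the closed convex hull of $\{usu^*:u\in\mathcal U(C)\}$ in $L^2(M,\tau)$. It is positive and commutes with $C$. Its spectral projections for the intervals $(t,\infty)$, $t>0$, lie in $C$ and have finite trace, so it is zero. Replacing $s$ by a conjugate $usu^*$, which does not change $\tau(sc)$, we may therefore make $\tau(rs)$ as small as we please.

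The range projection $s_1$ of $(1-r)s$ is subequivalent to $s$. Since $1-r-s_1\sim1$, there is $s'\sim s$ with $s_1\le s'\le1-r$. Now $\tau(s's)\ge\tau(s_1s)=\tau(s)-\tau(rs)$, so $\|s-s'\|_2^2\le2\tau(rs)$. The identity $s-s'=s(s-s')+(s-s')s'$ gives $\|s-s'\|_1\le2\tau(s)^{1/2}\|s-s'\|_2$, and (5) follows.

Suppose that $q_1,\dots,q_{n-1}$ have been chosen. The operator $h=e_npe_n$ has support of finite trace, and $\tau(hc)=\nu(e_nc)$ for $c\in C$. If $s_l$ is its spectral projection for $[l/N,1]$, then $N^{-1}\sum_{l=1}^Ns_l\to h$ in trace norm as $N\to\infty$. Apply (5) repeatedly to obtain $k_n$ copies of each $s_l$, all orthogonal to each other and to $q_1,\dots,q_{n-1}$. Let $q_n$ be their sum. It is a sum of $k_n$ orthogonal equivalent projections, so (a) holds. If $N$ is large and $\delta$ is then taken small, $\|\tau_n|_C-\nu_{e_n}\|<1/n$. $\square$

**3.2.** Let $L=\lambda(\mathbb F)''$, with trace $\tau_L$ and Fourier coefficients $\hat y(g)=\tau_L(y\lambda_g^*)$. The formula
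$$\gamma(y\otimes z)=\sum_g\hat y(g)\hat z(g)$$
defines a state on $L\otimes_{\max}L$. It is the vector state at $\delta_1$ for the left and right regular representations, and it is invariant under the flip.

Let $(\pi_n)$ be as in Lemma 5, and let $M,C,q_n,\tau_n,\omega$ be as in Lemma 6 for the corresponding sequence $(k_n)$. Put $\tau_\omega=\lim_\omega\tau_n$ and $\chi=\tau_\omega|_C$. Regarding $M_{k_n}$ as a unital subalgebra of $q_nMq_n$, put
$$U_g=\sum_n\pi_n(g),\qquad\Delta(a)=\sum_nq_naq_n,\qquad P=\Delta(M).$$
Then $U$ extends to a \*-homomorphism $\mathbb C\mathbb F\to P$, and $\tau_\omega$ is a tracial state on $P$.

By Lemma 5(a), $\tau_\omega\circ U$ extends to a tracial state of $C^*_r(\mathbb F)$. This is the canonical trace, by its uniqueness [**13**]. So the $U_g$ generate a copy of $L$ in the finite von Neumann algebra of the GNS representation of $(P,\tau_\omega)$. Compose $\Delta$, this representation, and the trace-preserving expectation onto $L$. The result is a unital completely positive map $\Phi:M\to L$ with
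$$\Phi(U_g)=\lambda_g,\qquad\widehat{\Phi(a)}(g)=\tau_\omega(aU_g^*),\qquad\tau_L\circ\Phi=\tau_\omega .$$

Suppose now that $B$ is a unital C\*-algebra, $V:\mathbb C\mathbb F\to B$ is a \*-homomorphism (not necessarily unital), and $\Phi':B\to L$ is a unital completely positive map with $\Phi'(V_g)=\lambda_g$. Suppose also that the self-adjoint element
$$T=\sum_{g\in S}U_g\otimes V_g\quad\text{satisfies}\quad\|T\|_{\min}\le7/2.\tag{6}$$
Let $(\Pi,\mathcal H,\xi)$ be the GNS triple of the state $\psi=\gamma\circ(\Phi\otimes\Phi')$ of $M\otimes_{\max}B$. Define a C\*-norm on $M\odot B$ by
$$\|y\|_\beta=\max\{\|y\|_{\min},\|\Pi(y)\|\}.$$
Let $\Psi:M\otimes_\beta B\to M\otimes_{\min}B$ be the canonical map, and put $x=f(T)\in M\otimes_\beta B$, where $f(t)=\max\{t-\frac72,0\}$.

**Proposition 7.** *The element $x$ is non-zero, $\Psi(x)=0$, and*
$$(c\otimes1)x=x(c\otimes1)=\chi(c)x\qquad(c\in C).$$
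*In particular $x\in(C\otimes1)^c\setminus(C\otimes B)$.*

*Proof.* We have $\Psi(x)=0$ by (6), while $\psi(x)\ge\psi(T)-\frac72=\frac12$. Since $\Psi$ is injective on $C\otimes B$, it follows that $x\notin C\otimes B$.

As $\Psi\oplus\Pi$ is faithful and $x=x^*$, it remains to show that $\Pi(c\otimes1)$ acts as $\chi(c)$ on the range of $\Pi(x)$. Let $\mathcal K$ be the closure of $\Pi(P\odot B)\xi$.

**Step 1.** *$\Pi(c\otimes1)$ acts as $\chi(c)$ on $\mathcal K$.*

Put $y=|c-\chi(c)|^2$, so that $\tau_\omega(y)=0$. An element $a\in P$ commutes with each $q_n$, and the trace property gives $\tau_n(a^*ya)\le\|a\|^2\tau_n(y)$. Hence, for $b\in B$,
$$\|\Pi\big((c-\chi(c))a\otimes b\big)\xi\|^2\le\|b\|^2\psi(a^*ya\otimes1)=\|b\|^2\tau_\omega(a^*ya)=0 .$$

**Step 2.** *If $a\in M$, $\Delta(a)=0$ and $b\in B$, then $\Pi(x)\Pi(a\otimes b)\xi=0$.*

Assume that $\|a\|,\|b\|\le1$. Define a linear functional on $U(\mathbb C\mathbb F)\odot L$ by
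$$\theta(y\otimes z)=\gamma(\Phi(a^*ya)\otimes z).$$
We show that $\theta$ is contractive for the minimal norm.

Since $q_naq_n=0$, the vector $\zeta_n=\tau(q_n)^{-1/2}aq_n$ lies in the unit ball of $\mathcal L_n=(1-q_n)L^2(M,\tau)q_n$. For $g,h\in\mathbb F$,
$$\theta(U_g\otimes\lambda_h)=\tau_\omega(a^*U_gaU_h^*)=\lim_\omega\langle U_g\zeta_nU_h^*,\zeta_n\rangle .$$
The space $\mathcal L_n$ is the direct sum of the spaces $q_mL^2(M,\tau)q_n$, $m\ne n$, and a space annihilated on the left by every $U_g$. On the $m$th summand, the action $\zeta\mapsto U_g\zeta U_h^*$ of $\mathbb F\times\mathbb F$ is a multiple of $\pi_m\otimes\bar\pi_n$. So Lemma 5(c) gives, for $Q\in\mathbb C\mathbb F\odot\mathbb C\mathbb F$,
$$|\theta((U\otimes\lambda)(Q))|\le\limsup_n\sup_{m\ne n}\|(\pi_m\otimes\bar\pi_n)(Q)\|\le\sup_m\|(\pi_m\otimes\lambda)(Q)\|=\|(U\otimes\lambda)(Q)\|_{\min}.$$

To pass from $\lambda(\mathbb C\mathbb F)$ to $L$, we use the theorem of De Cannière and Haagerup [**4**]. It provides finitely supported functions $m_j$ on $\mathbb F$, tending pointwise to $1$, for which the maps $\Theta_j(z)=\sum m_j(g)\hat z(g)\lambda_g$ are completely contractive on $L$. Since $|m_j|\le1$, dominated convergence gives $\theta(y\otimes\Theta_j(z))\to\theta(y\otimes z)$. Thus $\theta$ is contractive on all of $U(\mathbb C\mathbb F)\odot L$.

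Put $\eta=\Pi(a\otimes b)\xi$, and let $\Phi'_b$ be the complete contraction $\Phi'(b^*\,\cdot\,b)$. For every $k\ge1$,
$$\|\Pi(T)^k\eta\|^2=\theta\big((\mathrm{id}\otimes\Phi'_b)(T^{2k})\big)\le\|T^{2k}\|_{\min}\le(7/2)^{2k}.$$
So $\eta$ lies in the spectral subspace of $\Pi(T)$ for $[-\frac72,\frac72]$, and $\Pi(x)\eta=0$.

**Step 3.** Every $a\in M$ is the sum of $\Delta(a)\in P$ and an element of $\ker\Delta$. Hence $\mathcal K$ and the vectors of Step 2 span a dense subspace of $\mathcal H$. Since $T\in P\odot B$, the subspace $\mathcal K$ is invariant under $\Pi(T)$, and so under $\Pi(x)$. The range of $\Pi(x)$ is therefore contained in $\mathcal K$, and Step 1 completes the proof. $\square$

**Theorem 8.** *Let $C_1$ and $C_2$ be masas of semifinite von Neumann algebras $M_1$ and $M_2$ with separable preduals. Then $C_1\otimes C_2$ is maximal abelian in $M_1\otimes_\beta M_2$ for every C\*-norm $\beta$ if and only if at least one of $C_1$, $C_2$ has the extension property.*

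*Moreover, for a masa $C$ of a semifinite von Neumann algebra $M$ with separable predual, the following are equivalent:*

(i) *$C$ has the extension property;*

(ii) *$C$ has the C\*-averaging property;*

(iii) *$(C\otimes1)^c=C\otimes B$ in $M\otimes_\beta B$ for every C\*-algebra $B$ and every $\beta$;*

(iv) *$(C\otimes1)^c=C\otimes C^*_r(\mathbb F_2)$ in $M\otimes_\beta C^*_r(\mathbb F_2)$ for every $\beta$.*

*Proof.* Sufficiency in the first statement is [**16**, Corollary 3], or Corollary 2 above. Suppose that neither masa has the extension property. Carry out the construction of 3.2 in $M_1$ with the even terms of the sequence of Lemma 5, obtaining $U,\Phi,\chi_1$. Carry it out in $M_2$ with the odd terms, obtaining $V,\Phi',\chi_2$. By Lemma 5(b),
$$\|T\|_{\min}=\sup_{m,n}\Big\|\sum_{g\in S}\pi_{2m}(g)\otimes\pi_{2n-1}(g)\Big\|\le7/2 .$$
Since $\gamma$ is invariant under the flip, interchanging the two algebras does not change $\psi$, $\beta$ or $x$. Proposition 7 therefore applies on both sides, and
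$$(c_1\otimes c_2)x=x(c_1\otimes c_2)=\chi_1(c_1)\chi_2(c_2)x\qquad(c_i\in C_i).\tag{7}$$
So $x$ commutes with $C_1\otimes C_2$ and does not belong to it.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were proved in Section 2, and (iii)$\Rightarrow$(iv) is trivial. If (i) fails, apply Proposition 7 with $B=C^*_r(\mathbb F_2)$, $V=\lambda$ and $\Phi'$ the inclusion. Condition (6) holds by (4), so (iv) fails. $\square$

**Corollary 9.** (a) *For any masas $C_1,C_2$ of type II von Neumann algebras with separable preduals, there is a C\*-norm for which $C_1\otimes C_2$ is not maximal abelian.*

(b) *Let $H=\ell^2$. There is a C\*-norm $\beta$ on $B(H)\odot B(H)$ such that, for all masas $C_1,C_2$ of $B(H)$, the algebra $C_1\otimes C_2$ is maximal abelian in $B(H)\otimes_\beta B(H)$ if and only if $C_1$ or $C_2$ is atomic.*

*Proof.* Part (a) follows from Theorem 8 and (B). For (b), atomic masas have the extension property by [**9**], which gives sufficiency for every norm.

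Fix a diffuse masa $D$ of $B(H)$. It does not have the extension property [**8**]. Let $\beta$ and $x$ be as in (7) for the pair $D,D$. If $C_i$ is not atomic, its diffuse part is spatially isomorphic to $D$. So there are an isometry $w_i\in B(H)$ and a unital \*-homomorphism $\theta_i:C_i\to D$ with $cw_i=w_i\theta_i(c)$ for $c\in C_i$. If neither masa is atomic, then
$$(w_1\otimes w_2)\,x\,(w_1\otimes w_2)^*$$
is a non-zero element of $\ker\Psi$. It satisfies (7) for $C_1,C_2$ with the characters $\chi_i\circ\theta_i$. Hence $C_1\otimes C_2$ is not maximal abelian. $\square$

**Note.** Neither hypothesis of Theorem 8 can be omitted. Take both masas to be the diagonal masa of a Powers factor, or both to be the masa of Proposition 4. By Corollary 2 their tensor product is maximal abelian for every C\*-norm, although neither has the extension property.

**4. Some open problems.** Outside the setting of Theorem 8 we have a sufficient condition but no characterisation. The examples of Section 2 separate (i) from (ii), but not (ii) from (iii). Is the C\*-averaging property necessary for (iii) in every von Neumann algebra? Which masas of type III factors have it? The proof of Theorem 3 uses asymptotically central isometries whose ranges lie under small projections of the masa. It would be interesting to know whether, in a type III factor with separable predual, (iii) forces some such structure to exist.
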